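\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\dcut}{{\sc $d$-Cut}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Short Proofs for Finding $d$-Cuts in Graphs of Bounded Diameter, Graphs of Bounded Radius and $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Finding $d$-Cuts}
\institute{}
\maketitle

\begin{abstract}
A $d$-cut is an edge cut with at most $d$ edges at each vertex, and \dcut{} asks whether a connected graph has one. For $d\geq 2$, Lucke, Momeni, Paulusma and Smith classified the complexity of this problem for graphs of bounded diameter, for graphs of bounded radius and, up to three cases, for $H$-free graphs. We give a short, self-contained proof of all three classifications. The algorithms for diameter~$2$, for $P_5$-free graphs and for $(P_3+P_4)$-free graphs each need only a few paragraphs. The same arguments answer most of the questions that were left open: \dcut{} is polynomial-time solvable for $P_6$-free graphs and $2P_4$-free graphs, it is \NP-complete for line graphs also when $d=2$, and it is \NP-complete for $P_7$-free graphs when $d\geq 14$.
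\keywords{matching cut \and $d$-cut \and diameter \and radius \and $H$-free graph}
\end{abstract}

\section{Introduction}\label{s-intro}

Split the vertices of a connected graph into two non-empty sets $R$ (red) and $B$ (blue). The edges between $R$ and $B$ form an {\it edge cut}. If no vertex is incident with more than $d$ of these edges, then they form a {\it $d$-cut}. For a fixed integer $d\geq 1$, the problem \dcut{} asks whether a given connected graph has a $d$-cut. The case $d=1$ is {\sc Matching Cut}, which is \NP-complete by a result of Chv\'atal~\cite{Ch84}. Gomes and Sau~\cite{GS21} defined the general problem and showed that it is \NP-complete for each~$d$.

\medskip
\noindent
{\bf Our Focus.}
We study \dcut{} for $d\geq 2$ on graphs of given diameter, on graphs of given radius, and on {\it $H$-free} graphs, which are the graphs with no induced subgraph isomorphic to~$H$. As usual, $P_r$ and $C_r$ are the path and the cycle on $r$ vertices, and $K_{1,3}$ is the claw. We write $G_1+G_2$ for a disjoint union, $sG$ for the union of $s$ disjoint copies of $G$, and $H\ssi H'$ if $H$ is an induced subgraph of~$H'$.

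\medskip
\noindent
{\bf Existing Results.}
{\sc Matching Cut} can be solved in polynomial time for diameter~$2$~\cite{BJ08,LL19} and even for radius~$2$~\cite{LPR22}, but it is \NP-complete for diameter~$3$~\cite{LL19}. It can also be solved in polynomial time for $P_5$-free graphs~\cite{Fe23}, and more generally for $P_6$-free graphs~\cite{LPR22} and $P_8$-free graphs~\cite{LMO25}. For $d\geq 2$, the main results of Lucke, Momeni, Paulusma and Smith~\cite{LMPS} are the following three classifications.

\begin{theorem}[\cite{LMPS}]\label{t-diameter}
Fix $d\geq 2$ and $r\geq 1$. On graphs of diameter~$r$, \dcut{} can be solved in polynomial time when $r\leq 2$, and it is \NP-complete when $r\geq 3$.
\end{theorem}

\begin{theorem}[\cite{LMPS}]\label{t-radius}
Fix $d\geq 2$ and $r\geq 1$. On graphs of radius~$r$, \dcut{} can be solved in polynomial time when $r=1$, and it is \NP-complete when $r\geq 2$.
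\end{theorem}

\begin{theorem}[\cite{AELPS,FLPR,LMPS}]\label{t-hfree}
Fix $d\geq 2$ and a graph $H$. On $H$-free graphs, \dcut{}
\begin{itemize}
\item can be solved in polynomial time when $H\ssi sP_1+P_5$ or $H\ssi sP_1+P_3+P_4$ for some $s\geq 0$;
\item is \NP-complete when $H\si K_{1,3}$, $H\si 3P_2$, or $H\si C_r$ for some $r\geq 3$.
\end{itemize}
\end{theorem}

\noindent
In Theorem~\ref{t-hfree}, hardness for $C_r$-free graphs is due to Feghali et al.~\cite{FLPR}, and hardness for claw-free graphs with $d=2$ is due to Ahn et al.~\cite{AELPS}. Those two papers prove more, as they also bound the maximum degree, and the former allows arbitrarily large girth. Up to isolated vertices, Theorem~\ref{t-hfree} misses only $H=P_6$, $H=2P_4$ and $H=P_7$. These cases are listed as open in~\cite{DEJPP,LMPS}, and~\cite{LMPS} also asks about $2$-{\sc Cut} for line graphs. We know of no simpler proofs of the three algorithms than those in~\cite{LMPS}. Lucke~\cite{Lu25} later adapted the one for diameter~$2$ to bipartite graphs of diameter~$3$, with the same case distinction.

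\medskip
\noindent
{\bf Our Results.}
We prove Theorems~\ref{t-diameter}--\ref{t-hfree} in full, including the parts that~\cite{LMPS} takes from~\cite{AELPS,FLPR}. We use only two outside results, both classical: Seinsche's theorem on $P_4$-free graphs and the \NP-completeness of {\sc Satisfiability} with three occurrences per variable.

Most of the length of~\cite{LMPS} lies in its algorithms for $P_5$-free and $(P_3+P_4)$-free graphs. They start from a dominating clique or an induced $P_4$ of the input graph and branch through several phases and cases. We start from a solution instead, chosen so that $R$ and $B$ are both connected, and play the two sides against each other. In a $P_5$-free graph, one side then has a dominating set of constant size. In a $(P_3+P_4)$-free graph, either the same holds or each side contains an induced $P_4$. In the latter case, after constantly many guesses, what remains is a set of cliques that can be coloured independently. For diameter~$2$ we keep the measure of progress from~\cite{LMPS}, namely the number of coloured neighbours of an uncoloured vertex, but replace the case analysis by a single step.

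Our reduction for claw-free graphs produces line graphs for all $d\geq 2$, so it answers the question on line graphs. With a little more work the arguments also give the following result, which to our knowledge is new.

\begin{theorem}\label{t-new}
Fix $d\geq 2$ and a graph $H$. If $H\ssi sP_1+P_6$ or $H\ssi sP_1+2P_4$ for some $s\geq 0$, then \dcut{} can be solved in polynomial time on $H$-free graphs. If $d\geq 14$, then it is \NP-complete for every other~$H$.
\end{theorem}

\noindent
Section~\ref{s-prelim} collects the basic tools. The algorithms in Section~\ref{s-poly} and the reductions in Section~\ref{s-np} prove Theorems~\ref{t-diameter}--\ref{t-hfree}. Section~\ref{s-open}, which is not needed for them, proves Theorem~\ref{t-new}. Section~\ref{s-con} states what remains open.

\section{Preliminaries}\label{s-prelim}

From now on $d\geq 2$ is fixed, and $G=(V,E)$ is a finite, simple, connected graph on $n$ vertices. For $S\subseteq V$, the set $N[S]$ consists of $S$ and all neighbours of its vertices, and $N[v]=N[\{v\}]$. We say that $S$ {\it dominates} a set $X$ if $X\subseteq N[S]$, and that $S$ is {\it connected} if the induced subgraph $G[S]$ is connected. Two disjoint sets are {\it complete} to each other if all edges between them are present.

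Seinsche~\cite{Se74} proved that a connected $P_4$-free graph on at least two vertices splits into two non-empty sets that are complete to each other. Taking a vertex from each set gives the following.

\begin{lemma}[\cite{Se74}]\label{l-cograph}
Every connected $P_4$-free graph is dominated by at most two of its vertices.
\end{lemma}

We use the colouring language of~\cite{LMPS}. A colouring of some of the vertices with red and blue is {\it valid} if no coloured vertex has more than $d$ neighbours of the other colour. A {\it red-blue $d$-colouring} $(R,B)$ is a valid colouring of all of $V$ whose colour classes $R$ and $B$ are non-empty. So $G$ has a $d$-cut exactly when it has a red-blue $d$-colouring. Given $(R,B)$ and $S\subseteq V$, let $S^\times$ be the set of vertices that have an oppositely coloured neighbour in~$S$. Then $|S^\times|\leq d|S|$.

Among any $2d+1$ vertices, $d+1$ have the same colour. Hence the first sentence of the next observation implies the second.

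\begin{observation}\label{o-mono}
In a valid colouring of $V$, a vertex with $d+1$ neighbours of one colour has that colour. Thus cliques of size at least $2d+1$ are monochromatic, and so is the union of two sets of size at least $2d+1$ that are complete to each other.
\end{observation}

Our algorithms branch in two standard ways. To {\it guess} a set of at most $k$ vertices is to try all $O(n^k)$ such sets. To {\it reveal} a vertex~$v$ is to try all $O(n^d)$ colourings of $N[v]$ that respect the colours already given and in which $v$ has at most $d$ neighbours of the other colour. We reveal a set by revealing its vertices. Every branch will involve only a constant number of these operations, so there are polynomially many branches. We abandon a branch if a prescribed step cannot be carried out, and we accept only after checking that we have a red-blue $d$-colouring. To prove an algorithm correct, it therefore suffices to fix one red-blue $d$-colouring and follow the branch whose choices agree with it.

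The next lemma is the familiar fact that a minimal edge cut has connected sides. In~\cite{LMPS} it is used for the last step of the $(P_3+P_4)$-free case. For us it is the starting point.

\begin{lemma}\label{l-connected}
If $G$ has a red-blue $d$-colouring, then it has one in which $R$ and $B$ are both connected.
\end{lemma}

\begin{proof}
Choose $(R,B)$ with as few edges between $R$ and $B$ as possible. If, say, $G[R]$ is disconnected, recolour one of its components blue. This adds no edge to the cut and, as $G$ is connected, removes at least one. Both colours are still used, so we have a contradiction. \qed
\end{proof}

We have two ways to finish a colouring. The first is a one-sided version of the lemma on small dominating sets in~\cite{LMPS}.

\begin{lemma}\label{l-dom}
For each constant $k$, a polynomial-time algorithm finds a red-blue $d$-colouring of $G$ whenever there is one in which some colour class is dominated by at most $k$ vertices.
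\end{lemma}

\begin{proof}
By symmetry, let this class be $B$. Guess a set of at most $k$ vertices that dominates $B$, reveal it, and colour all remaining vertices red. \qed
\end{proof}

\begin{lemma}\label{l-extend}
Suppose that $G$ is partially coloured and that we are given a partition of the uncoloured vertices into sets $U_1,\ldots,U_m$. Suppose that the sets $N[U_i]$ are pairwise disjoint and that each $U_i$ is dominated by at most two vertices. Then we can find in polynomial time a valid extension to $V$, if one exists.
\end{lemma}

\begin{proof}
The closed neighbourhood of a vertex meets at most one $U_i$. So an extension is valid exactly when, for each $i$, the given colours together with those on $U_i$ are valid. Hence we can treat each $U_i$ separately. Revealing a set of at most two vertices that dominates $U_i$ lists all $O(n^{2d})$ candidates for its colouring. \qed
\end{proof}

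\section{Polynomial-Time Results}\label{s-poly}

We begin with the diameter, where we do not even need Lemma~\ref{l-connected}.

\begin{theorem}\label{t-diam2}
\dcut{} can be solved in polynomial time on graphs of diameter at most~$2$.
\end{theorem}

\begin{proof}
Start with no vertex coloured, and perform $2d+1$ rounds of the following two steps.
\begin{enumerate}
\item If some vertex $z$ is uncoloured, let $X$ be the set of its coloured neighbours, and reveal $X\cup\{z\}$.
\item While some uncoloured vertex has $d+1$ neighbours of one colour, give it that colour.
\end{enumerate}
Step~2 is forced by Observation~\ref{o-mono}. After it, every uncoloured vertex has at most $2d$ coloured neighbours. So $|X|\leq 2d$ in every round, and each branch reveals at most $(2d+1)^2$ vertices.

Let $u$ be a vertex that is still uncoloured after a round. Then $u\notin N[z]$, so $u$ and $z$ have a common neighbour~$w$. As $u\notin N[X]$, we have $w\notin X$. Hence $w$ was uncoloured before the round, and revealing $z$ coloured it. So $u$ gains a coloured neighbour in every round that it survives, and no vertex survives $2d+1$ rounds. Every red-blue $d$-colouring is thus produced by some branch. \qed
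\end{proof}

Next we turn to $H=P_5$.

\begin{theorem}\label{t-p5}
\dcut{} can be solved in polynomial time on $P_5$-free graphs.
\end{theorem}

\begin{proof}
Let $(R,B)$ be a red-blue $d$-colouring with $R$ and $B$ connected (Lemma~\ref{l-connected}). By Lemma~\ref{l-dom}, it suffices to dominate $R$ or $B$ by at most $d(d+1)$ vertices. We may thus assume that $|R|>d$. Starting from a red vertex with a blue neighbour, grow a connected set $A\subseteq R$ of size $d+1$. The set $D=A^\times$ of its blue neighbours is non-empty and has size at most $d(d+1)$.

Suppose that $D$ does not dominate $B$. As $B$ is connected, some vertex is at distance exactly~$2$ from $D$ in $G[B]$. This gives an induced path $yzz'$ with $y\in D$ and $z,z'\in B\setminus D$. The vertex $y$ has a neighbour in $A$, and it has a non-neighbour in $A$ because $|A|>d$. So $G[A]$ has an edge $uv$ such that $y$ is adjacent to $u$ but not to $v$. Since $z$ and $z'$ have no neighbours in $A$, the path $vuyzz'$ is an induced $P_5$, a contradiction. \qed
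\end{proof}

For $H=P_3+P_4$ we take an induced $P_4$ from each side.

\begin{theorem}\label{t-p3p4}
\dcut{} can be solved in polynomial time on $(P_3+P_4)$-free graphs.
\end{theorem}

\begin{proof}
Let $(R,B)$ be a red-blue $d$-colouring with $R$ and $B$ connected. If $G[R]$ or $G[B]$ is $P_4$-free, then we are done by Lemmas~\ref{l-cograph} and~\ref{l-dom}. So let $Q_R\subseteq R$ and $Q_B\subseteq B$ each induce a $P_4$. Put $Q=Q_R\cup Q_B$ and $S=Q\cup Q^\times$. Then $|S|\leq 8(d+1)$, and
\begin{equation}\label{e-sides}
R\setminus S \mbox{ is disjoint from } N[Q_B], \qquad B\setminus S \mbox{ is disjoint from } N[Q_R].
\end{equation}
Guess and reveal $S$. Both colours are now in use, and the set of uncoloured vertices is $U=V\setminus N[S]$.

Let $u,v\in U$ be distinct vertices with a common neighbour $w$. Then $w\notin S$, and by symmetry we may assume that $w$ is red. By~\eqref{e-sides} and the definition of~$U$, none of $u,w,v$ lies in $N[Q_B]$. As $G$ is $(P_3+P_4)$-free, $u$ and $v$ are adjacent. Hence the components of $G[U]$ are cliques with pairwise disjoint closed neighbourhoods, and Lemma~\ref{l-extend} finishes the colouring. \qed
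\end{proof}

Isolated vertices of $H$ are handled exactly as in~\cite{LMPS}.

\begin{theorem}[\cite{LMPS}]\label{t-p1}
A polynomial-time algorithm for \dcut{} on $H$-free graphs yields one on $(H+P_1)$-free graphs.
\end{theorem}

\begin{proof}
Search for an induced copy of $H$ by brute force. If there is none, use the given algorithm. Otherwise the copy dominates $V$, and Lemma~\ref{l-dom} applies. \qed
\end{proof}

\noindent
A graph of radius~$1$ has diameter at most~$2$. So Theorems~\ref{t-diam2}--\ref{t-p1} give all polynomial cases of Theorems~\ref{t-diameter}--\ref{t-hfree}.

\section{NP-Completeness Results}\label{s-np}

Membership in \NP{} is clear. Tovey~\cite{To84} showed that {\sc Satisfiability} is \NP-complete for formulas in which each clause involves two or three distinct variables and each variable occurs in at most three clauses. If a literal occurs three times, we can set it to true and delete its clauses. So we may also assume that each literal occurs at most twice. Throughout, $\Phi$ is such a formula with at least one clause.

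Two of our reductions pass through the following problem. We are given a set $X$ and a list of triples $(z;x,y)$ of distinct elements of $X$. A {\it solution} colours $X$ red and blue, using both colours, so that in each triple $z$ has the colour of $x$ or of~$y$. This is the problem {\sc NAE $3$-Sat $0$-$1$}, from which Ahn et al.~\cite{AELPS} reduce as well. We include a proof of its hardness.

\begin{lemma}\label{l-triples}
It is \NP-hard to decide whether a list of triples has a solution, even if some element $t$ shares a triple with every other element.
\end{lemma}

\begin{proof}
Let $X$ consist of two elements $t$ and $f$, both literals of each variable of $\Phi$, and an element $w_C$ for each clause $C$ of size~$3$. Take the triples
\begin{itemize}
\item $(u;t,f)$ for each $u\in X\setminus\{t,f\}$, and $(f;v,\overline v)$ for each variable $v$;
\item $(t;a,b)$ for each clause $\{a,b\}$;
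\item $(w_C;a,b)$ and $(t;w_C,c)$ for each clause $C=\{a,b,c\}$.
\end{itemize}
In a solution $t$ and $f$ differ, as otherwise all of $X$ has their colour. Say $t$ is red. Then each variable has a blue literal and each clause has a red literal, so $\Phi$ is satisfiable. Conversely, given a satisfying assignment, colour red the element $t$, the true literals, and each $w_C$ for which $a$ or $b$ is true. Colouring the rest blue gives a solution. \qed
\end{proof}

\noindent
The element $t$ ensures that the graphs in the next two proofs are connected. As in~\cite{LMPS}, the first proof uses large complete graphs to force many edges to have the same colour.

\begin{theorem}\label{t-line}
\dcut{} is \NP-complete on line graphs, and hence on $K_{1,3}$-free graphs.
\end{theorem}

\begin{proof}
From a list of triples we build a graph $F$. For each $x\in X$, take a complete graph $K^x$ on $2d+2$ vertices. For each triple $(z;x,y)$, add an edge $e=gg'$ on two new vertices. Join $g$ to $d-1$ vertices of $K^z$ and to $d$ vertices of $K^x$, and join $g'$ to one vertex of $K^y$. Let $E_x$ be the set of edges with an end in $K^x$. The vertices of the line graph $L(F)$ are the edges of $F$, two being adjacent if they share an end.

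Consider a red-blue $d$-colouring of $L(F)$. The edges at a vertex of $K^x$ form a clique of size at least $2d+1$ in $L(F)$. So $E_x$ is monochromatic, and we give $x$ its colour. For each triple, $e$ has the colour of $z$. Indeed, if $x$ and $z$ agree, then $e$ is adjacent to $2d-1>d$ edges of their colour. If they differ, then an edge from $g$ to $K^z$ is already adjacent to $d$ edges of the other colour, so $e$ cannot be one more. It follows that both colours occur on $X$. Moreover, $e$ is adjacent to $d+1$ edges of $E_x\cup E_y$, so $z$ has the colour of $x$ or of~$y$. Hence we have a solution.

Conversely, given a solution, colour each $E_x$ like $x$ and each $e$ like the element $z$ of its triple. Then $e$ has at most $d$ neighbours of the other colour. So do the other edges at $g$, since at $g$ there are $d$ edges coloured like $x$ and $d$ coloured like $z$. The edge from $g'$ to $K^y$ has at most one such neighbour, and the edges inside the complete graphs have none. \qed
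\end{proof}

\begin{theorem}\label{t-cycle}
For each $r\geq 3$, \dcut{} is \NP-complete on $C_r$-free graphs.
\end{theorem}

\begin{proof}
Again we start from a list of triples. For each $x\in X$, let $G_x$ be a sequence of layers of size $2d+1$, with consecutive layers complete to each other. The layers are independent sets if $r=3$ and cliques if $r\geq 4$. So $G_x$ is bipartite or chordal, respectively, and in both cases $C_r$-free. Choose one {\it terminal} in every $r$th layer, taking enough layers to have $d$ terminals per triple. For each triple $(z;x,y)$, join a terminal of $G_z$ to $d$ terminals of $G_x$ and to one terminal of $G_y$, using no terminal twice.

The added edges form vertex-disjoint stars. So a cycle through an added edge contains a path in some $G_x$ between two distinct terminals, and it has length more than $r$. Hence the graph is $C_r$-free.

By Observation~\ref{o-mono}, each $G_x$ is monochromatic in a valid colouring. Conversely, a colouring with every $G_x$ monochromatic is valid unless the centre of some star differs from all its $d+1$ leaves, that is, unless some $z$ differs from both $x$ and~$y$. So the red-blue $d$-colourings correspond to the solutions. \qed
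\end{proof}

The last reduction uses the layout of~\cite{LMPS}, with two cliques and an independent set. Giving both literals their own vertex and padding uniformly lets us treat all $d$ at once and avoid the monotone variant of {\sc $3$-Satisfiability} used there.

\begin{theorem}\label{t-3p2}
\dcut{} is \NP-complete on $3P_2$-free graphs of radius at most~$2$ and diameter at most~$3$.
\end{theorem}

\begin{proof}
The graph $G$ consists of two cliques $K$ and $K'$ and an independent set, which contains both literals of each variable of $\Phi$. Put a vertex in $K$ for each clause and a vertex in $K'$ for each variable. Join each of these {\it constraint vertices} to the literals of its clause or variable.

To {\it pad} a vertex $u$ is to add to one of the cliques a new vertex whose only neighbour outside that clique is~$u$. Pad each literal until it has exactly $d$ neighbours in each clique. Pad each constraint vertex, in the opposite clique, until it has exactly $d+1$ neighbours outside its own. Finally, enlarge each clique by $2d+1$ vertices with no outside neighbours. Then:
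\begin{itemize}
\item[(a)] each literal has at most $d$ neighbours in each clique and more than $d$ in total;
\item[(b)] each constraint vertex has exactly $d+1$ neighbours outside its clique, and apart from its literals they all lie in the other clique;
\item[(c)] every other vertex of $K\cup K'$ has at most $d$ neighbours outside its clique.
\end{itemize}
Of any three edges, two meet the same clique, so $G$ is $3P_2$-free. Every literal has neighbours in both cliques, and every variable vertex has a neighbour in~$K$. So all vertices are within distance~$2$ of a variable vertex, and the diameter is at most~$3$.

In a red-blue $d$-colouring, $K$ and $K'$ are monochromatic. They have different colours, as otherwise (a) gives their colour to all literals. So we may assume that $K$ is red and $K'$ is blue. By (a)--(c), such a colouring is valid exactly when each clause has a red literal and each variable has a blue literal. This can be achieved exactly when $\Phi$ is satisfiable. \qed
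\end{proof}

\noindent
To obtain radius exactly $r\geq 2$ or diameter exactly $r\geq 3$, put $T_0=K$ and add new cliques $T_1,T_2,\ldots$ of size $2d+1$, with $T_i$ complete to $T_{i-1}$. They all take the colour of $K$, so the answer does not change. Each new clique raises the radius and the diameter by at most~$1$, and after $2r$ cliques both are at least $r$. Hence we can stop at the required value. Together with Theorems~\ref{t-line}--\ref{t-3p2}, this completes the proof of Theorems~\ref{t-diameter}--\ref{t-hfree}.

\section{The Three Open Cases}\label{s-open}

We now extend Theorems~\ref{t-p5}, \ref{t-p3p4} and~\ref{t-3p2}, in this order.

\begin{theorem}\label{t-p6}
\dcut{} can be solved in polynomial time on $P_6$-free graphs.
\end{theorem}

\begin{proof}
Let $(R,B)$ be a red-blue $d$-colouring with $R$ and $B$ connected. By Lemma~\ref{l-dom}, we may assume that no $d$ vertices dominate $R$, and it suffices to dominate $B$ by at most $27d^3$ vertices.

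Let $y\in R^\times$, so $y$ is a blue vertex with a red neighbour. Its red neighbours do not dominate the connected set $R$. Hence there is an induced path $yuvw$ with $u,v,w\in R$. Put $Y(y)=\{u,v,w\}^\times$. Then $y\in Y(y)\subseteq R^\times$ and $|Y(y)|\leq 3d$. For every induced path $yzz'$ in $G[B]$, one of $z,z'$ lies in $Y(y)$, as otherwise $wvuyzz'$ is an induced $P_6$.

Fix $p_0\in R^\times$, and let $D_0=\{p_0\}$ and $D_{i+1}=\bigcup_{y\in D_i}Y(y)\supseteq D_i$. Then $|D_3|\leq 27d^3$. Any blue vertex is the end $p_k$ of an induced path $p_0\cdots p_k$ in $G[B]$, and $k\leq 4$. If $p_j\in D_i$ and $j\leq k-2$, then $p_{j+1}$ or $p_{j+2}$ lies in $D_{i+1}$. After at most three such steps we reach $p_k$ or a neighbour of it. So $D_3$ dominates~$B$. \qed
\end{proof}

\begin{theorem}\label{t-2p4}
\dcut{} can be solved in polynomial time on $2P_4$-free graphs.
\end{theorem}

\begin{proof}
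As in the proof of Theorem~\ref{t-p3p4}, we may assume that $Q_R$ and $Q_B$ exist, and we guess and reveal $S$. By~\eqref{e-sides}, the graphs $G[R\setminus S]$ and $G[B\setminus S]$ are $P_4$-free. Call their components {\it pieces}. We first find a set $W$ such that $G-W$ is $P_4$-free and all of $N[W]$ is coloured. If $G-S$ is $P_4$-free, take $W=S$.

Otherwise let $P\subseteq V\setminus S$ induce a $P_4$. Let $W$ be the union of $S$, $P^\times$ and the at most four pieces that meet $P$. Then $N[P]\subseteq W$, so $G-W$ is $P_4$-free. Guess and reveal $P^\times$. For each of these pieces, guess and reveal at most two of its vertices that dominate it (Lemma~\ref{l-cograph}). The piece is now known: it consists of the vertices outside $S$ that have its colour and are dominated by the chosen vertices. Its other neighbours outside $S$ have the opposite colour, and we colour them so. Now $N[W]$ is coloured.

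Group the uncoloured vertices by the component of $G-W$ containing them. They have no neighbours in $W$, so the groups have pairwise disjoint closed neighbourhoods. Lemmas~\ref{l-cograph} and~\ref{l-extend} finish the colouring. \qed
\end{proof}

\begin{theorem}\label{t-p7}
For $d\geq 14$, \dcut{} is \NP-complete on $P_7$-free graphs.
\end{theorem}

\begin{proof}
We modify the graph of Theorem~\ref{t-3p2}, starting from the literals, the clause vertices in $K$ and the edges between them. Let $v$ be a variable that occurs in $m_v\leq 3$ clauses. Put a set $A_v$ of $d-1-m_v$ new vertices in $K$, and a set $B_v$ of four constraint vertices for $v$ in $K'$. Join both literals of $v$ to all of $A_v\cup B_v$. Join all of $B_v$ to $A_v$ and to the $m_v$ clauses in which $v$ occurs. A clause vertex now has at most $15\leq d+1$ neighbours outside $K$, and we pad it in $K'$ until it has $d+1$. Enlarge both cliques by $2d+1$ vertices as before.

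A vertex of $B_v$ has $d+1$ neighbours outside $K'$, and a vertex of $A_v$ has six outside $K$. A literal has four neighbours in $K'$. It has between $d-3$ and $d-1$ in $K$, because its negation occurs at most twice. So (a)--(c) hold, and the graph has a $d$-cut exactly when $\Phi$ is satisfiable.

The neighbours of each literal form a clique. So the five inner vertices of an induced $P_7$ would lie in $K\cup K'$, and three of them would form a triangle. Hence the graph is $P_7$-free. \qed
\end{proof}

\noindent
Theorem~\ref{t-new} follows. Its polynomial part comes from Theorems~\ref{t-p1}, \ref{t-p6} and~\ref{t-2p4}. For the rest, Theorem~\ref{t-hfree} lets us assume that $H$ is a $3P_2$-free disjoint union of paths. At most two of these paths have an edge. If two do, then each has at most four vertices, so $H\ssi sP_1+2P_4$ for some $s$. Otherwise $H\ssi sP_1+P_6$ or $H=sP_1+P_7$ for some $s$, and in the last case Theorem~\ref{t-p7} applies.

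\section{Conclusions}\label{s-con}

We gave a short proof of the classifications of \dcut{} in~\cite{LMPS}. For $H$-free graphs, the main change was to study a solution with connected sides and to apply the forbidden subgraph across the cut. We did not try to optimise running times. For instance, our algorithm for $P_5$-free graphs takes $n^{O(d^3)}$ time, while the longer one in~\cite{LMPS} takes $n^{O(d^2)}$ time.

The classification for $H$-free graphs is now complete for $d\geq 14$. By Theorem~\ref{t-p1}, a single case remains for each smaller $d\geq 2$. For which $d\in\{2,\ldots,13\}$ can \dcut{} be solved in polynomial time on $P_7$-free graphs?

\end{document}
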